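\documentclass[12pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\zh}{\hat z}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{Dynamic Test Design without Markov Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\small\noindent
A principal without commitment tests an agent before hiring or firing him, and a bad agent can pay to imitate a good one. Cetemen and Dilm\'e (2026) solve this problem in continuous time. They prove uniqueness among regular, pure, Markov assessments that prescribe shirking and satisfy pointwise optimality conditions. We remove these restrictions. In the game with short periods, perfect Bayesian equilibria exist, and for every parameter vector all of them converge to the Cetemen--Dilm\'e solution in payoffs, error probabilities, expected discounted delay, and the direction of monitoring. Strategies may be mixed and history dependent, and tests may be imperfect and arbitrarily intense. In three of the four parameter regimes, the same holds when tests are arbitrary and their outcomes do not bind the principal. In the fourth regime that extension is false.

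\medskip\noindent\textit{Keywords}: Dynamic testing, limited commitment, equilibrium uniqueness

\noindent\textit{JEL codes}: C73, D82, D83
\end{quotation}

\section{Introduction}

An employer with a worker on probation must decide what evidence to collect, knowing that a weak worker can try to look like a strong one. How demanding a test can be without provoking imitation depends on what the worker expects afterward, and hence on the employer's own future conduct. Problems of this kind often have many equilibria, because a departure from a plan can be punished by a change in expectations.

\citet{CD}, henceforth CD, formulate this problem in continuous time and solve it in closed form. Their Theorem~4.1 divides the parameters into four regimes: no probation, fail-only monitoring, pass-only monitoring, and a combination of the last two. Their solution is unique within a particular class. Strategies are pure and Markov, the bad type shirks on path, test rates are bounded, and probation has finitely many components. The principal's value is continuous, and differentiable wherever beliefs move. The test at a stationary belief is prescribed. As CD point out, the agent's response to off-path tests is not fully specified, and the principal's policy is not checked against general dynamic deviations. It is therefore open whether their solution describes an equilibrium of a fully specified game, and whether such a game has other equilibria.

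We answer both questions for all parameter values. We study the game with period length $\Delta$ and consider all perfect Bayesian equilibria. They exist, and as $\Delta\downarrow0$ they all converge to CD's solution. Neither punishments nor randomization nor on-path manipulation can raise or lower the principal's limiting payoff. In the no-probation regime the conclusion is exact for each $\Delta$.

The argument rests on a feedback between two kinds of bounds. A bound on the bad type's continuation value identifies tests under which he shirks in every equilibrium, so it gives the principal a guarantee. Conversely, her guarantee restricts his value, because both payoffs are linear in the same discounted delays and errors. The difficulty is that this feedback is not a contraction: at the stationary belief its gain is exactly one. We resolve this critical case with a separate boundary estimate, which uses the fact that a test takes a full period.

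We also determine how far the test technology can be enlarged. CD require a pass to end in hiring and a fail to end in firing. Suppose instead that the principal can use tests with inconclusive outcomes and is free to ignore any outcome. The convergence theorem then remains true outside the fail--pass regime. With an unrestricted menu, it is false at every parameter vector inside that regime.

\subsection{Related literature}

The closest work is CD. The model, the limiting solution, and the stationary-test guarantee are theirs. So are the discounted accounting, the full-imitation constraint, and the coupling of the two types, which they use for their commitment benchmark and which we apply between stopping times. Their Proposition~7.2 shows that the solution survives monotone imperfect tests; we obtain uniqueness for those tests as well. Their Remark~4.1 reports, without proof, that nonbinding outcomes lead to mixed equilibria for some parameters. Our result confines any effect on limiting payoffs to the fail--pass regime.

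\citet{CM} and \citet{Zhong} study the choice of information by a single decision maker. With a fixed but manipulable signal, \citet{EGMSW} find a unique smooth Markov equilibrium, and \citet{EM} characterize equilibrium outcomes for patient players. Here the signal is chosen and the discount rate is fixed.

Markov restrictions matter in other problems of limited commitment \citep{AD}. \citet{LMSZ} bound profits across all equilibria of an auction game with short periods by imposing a payoff floor at every history, and we use the principal's guarantees in the same way. Working outward from a boundary belief follows the uniqueness proofs of \citet{FLT} and \citet{GSW}. The critical integral inequality is of the type introduced by \citet{Nagumo}. Our existence proof adapts the methods of \citet{Harris} and \citet{APS}.

\paragraph{Roadmap.}
Section~\ref{sec:model} defines the game, and Section~\ref{sec:inc} derives restrictions common to all equilibria. Section~\ref{sec:eq} states the theorem. Section~\ref{sec:ext} shows that its two restrictions on tests are needed, and Section~\ref{sec:con} concludes. All proofs are in Appendix~\ref{sec:proofs}.

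\section{Model}\label{sec:model}

The primitives are those of CD. The agent privately knows his type $\theta\in\{B,G\}$, where $B<0<G$, and $\beta$ is the principal's belief that $\theta=G$. She earns $\theta$ from hiring and $0$ from firing. He earns $H>0$ if hired and $F<0$ if fired. Per unit of time, probation costs her $k>0$, and effort $e\in[0,1]$ costs the bad type $ce$, where $c>0$. The good type always chooses $e=1$.

Periods have length $\Delta\in(0,(H-F)/c)$. The common discount factor is $\delta=1/(1+r\Delta)$, where $r>0$.\footnote{This is a normalization. With exponential discounting and flow costs, a period of length $\Delta'$ corresponds to $\Delta=(e^{r\Delta'}-1)/r$.} Each period has three stages.
\begin{enumerate}[itemsep=0pt]
\item A public random variable is drawn uniformly from $[0,1]$.
\item The principal publicly hires, fires, or offers a test. A test is a pair $(\mu^1,\mu^0)$ of distributions on a fixed finite set of outcomes.
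\item The agent privately chooses $e$. At the end of the period, the costs $k\Delta$ and $ce\Delta$ are paid and a public outcome is drawn from $e\mu^1+(1-e)\mu^0$.
\end{enumerate}

The outcomes include \emph{pass}, \emph{fail}, and \emph{null}. The \emph{conclusive test} $(p,q)\in[0,1]^2$ yields a pass with probability $ep$, a fail with probability $(1-e)q$, and null otherwise. The principal's menu is any compact set of tests that contains all conclusive tests. We consider two protocols.

\paragraph{Binding outcomes.} There are no further outcomes. A pass ends the game with hiring and a fail ends it with firing. Tests are monotone: $\mu^1(\text{pass})\ge\mu^0(\text{pass})$ and $\mu^1(\text{fail})\le\mu^0(\text{fail})$. This covers CD's baseline model and their imperfect tests.

\paragraph{Nonbinding outcomes.} Tests are arbitrary. After every outcome, play moves to the next period.

\begin{definition}
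An \emph{equilibrium} consists of measurable, possibly mixed, strategies and beliefs, defined at all public histories, such that each player's strategy is optimal after every history. The public draw and the principal's actions leave the belief unchanged. Bayes' rule applies after every outcome that has positive probability given the current belief and the prescribed effort. Other beliefs are unrestricted.
\end{definition}

Past effort is unobserved and does not affect future payoffs, so nothing is lost by letting the agent condition only on the public history.

\subsection{Normalized payoffs}

Let $\Pi$ and $V$ be the payoffs of the principal and the bad type. We work with the odds, a rescaled value, and the principal's loss relative to full information:
\[
z:=\frac{\beta}{1-\beta},\qquad v:=\frac{V-F}{H-F},\qquad \Lambda:=\frac{\beta G-\Pi}{1-\beta}.
\]
An \emph{equilibrium point} is a triple $(z,v,\Lambda)$ that occurs at the start of a period, before the public draw, in some equilibrium. Write $\oL(z)$ for the supremum of $\Lambda$ over equilibrium points with odds $z$. At $\beta=1$ the principal hires at once. Define the positive constants
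\begin{gather*}
\lambda:=\frac{c}{H-F},\qquad r_G:=\frac{rH+c}{H-F},\qquad r_B:=\frac{-rF}{H-F},\qquad \rho:=r_G+r_B=r+\lambda,\\
a_G:=\frac{rG+k}{r_G},\qquad a_B:=\frac{k}{r_B},\qquad v_S:=\frac{r_B}{\rho},\qquad z^*:=\frac{|B|}{G},
\end{gather*}
and the functions
\[
L(z,v):=za_G(1-v)+a_Bv,\qquad m(z):=za_G-a_B,\qquad \varphi(z):=za_Gr_G+a_Br_B .
\]
Here $z^*$ is the static hiring cutoff and $\varphi$ is the flow loss from waiting. Note that $L(z,v)=za_G-m(z)v$ and $L(z,v_S)=\varphi(z)/\rho$.

\section{Incentive and optimality conditions}\label{sec:inc}

\subsection{Minimal guarantees for the principal}

Firing gives the loss $zG$, and hiring gives the loss $|B|$. The principal can also offer a test under which shirking is the agent's only possible response.

\begin{lemma}\label{lem:guar}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Every equilibrium point satisfies $0\le v\le1$ and
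\[
\Lambda\le\min\{zG,\ |B|,\ L(z,v_S)\}.
\]
This bound also holds after each public draw. If $v=0$ the principal fires at once, and if $v=1$ she hires at once.
\item Let $z>0$, $p,q\in[0,1)$, and $z':=z(1-p)/(1-q)$. Suppose $p(1-v)+qv<\lambda\Delta$ at every equilibrium point with odds weakly between $z$ and $z'$. Then
\[
\oL(z)\le\delta\bigl[\varphi(z)\Delta+(1-q)\oL(z')\bigr].
\]
\end{enumerate}
\end{lemma}

\subsection{The bad type's incentive constraint}

Fix an equilibrium and a stopping time $\tau$ that selects the start of a period with finite odds. Set $\tau=\infty$ and $\delta^\tau=0$ if no period is selected. Let $X_\theta$ and $Z_\theta$ be the discounted probabilities that type $\theta$ is hired and fired before $\tau$. Let $Q_\theta$ be his discounted delay, the expected sum of $\delta^{n+1}\Delta$ over the periods $n<\tau$ in which he is tested. Let $M$ be the same sum for the bad type, with each term weighted by his effort.

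\begin{lemma}\label{lem:acc}
Every equilibrium point satisfies
\begin{align}
v&=X_B+r_BQ_B-\lambda M+\E_B[\delta^\tau v_\tau],\label{eq:vB}\\
1-v&\le Z_G+r_GQ_G+\E_G[\delta^\tau(1-v_\tau)],\label{eq:vG}\\
\Lambda&=z(GZ_G+a_Gr_GQ_G)+|B|X_B+a_Br_BQ_B+\E_B[\delta^\tau\Lambda_\tau].\label{eq:loss}
\end{align}
Hence, for $A,A'\ge0$ and $N\in\mathbb R$, the function $I:=\Lambda-zA(1-v)-A'v+N$ satisfies
\begin{equation}\label{eq:master}
\begin{split}
I\ge{}&\E_B[\delta^\tau I_\tau]+z(G-A)Z_G+NZ_B+(|B|-A'+N)X_B\\
&+r_G(a_G-A)\,zQ_G+\bigl[r_B(a_B-A')+rN\bigr]Q_B .
\end{split}
\end{equation}
If all tests before $\tau$ are offered at odds of at least $\zeta$, then $zQ_G\ge\zeta Q_B$.
\end{lemma}

In particular, without errors, effort, or slack in \eqref{eq:vG}, the loss over the whole game is $L(z,v)$. Binding outcomes impose two further restrictions.

\begin{lemma}\label{lem:bind}
Suppose outcomes are binding.
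\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item $Z_G\le Z_B$.
\item Let a test be offered at odds $z\ge\zeta>0$. Suppose the bad type obtains the null outcome with probability $\sigma>0$, and that it leads to odds $z'$ and value $v'$. Then $\sigma(1-v')(\zeta-z')\le\zeta\lambda\Delta$.
\end{enumerate}
\end{lemma}

\subsection{Symmetry}\label{ss:sym}

Replace $(z,v,\Lambda)$ by $(1/z,1-v,\Lambda/z)$. Exchange the two types, $(G,a_G,r_G)$ with $(|B|,a_B,r_B)$, hiring with firing, and pass with fail. The game is not invariant under this map, because only the bad type is strategic. The three lemmas are, once $M$ is dropped from \eqref{eq:vB} to leave an inequality. Our convergence proof uses only the mirrored or original forms of these lemmas, the positivity of the constants, and $r_G+r_B=r+\lambda$. Every statement about pass-only monitoring therefore has a counterpart for fail-only monitoring.

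\section{Equilibrium}\label{sec:eq}

\subsection{Equilibrium characterization}

Let $(\Pi^*,V^*)$ be the value functions of CD's solution. Let $(\underline\beta,\overline\beta)$ be the interior of its probation set and $\hat\beta$ its stationary belief. Section~\ref{ss:reg} gives these objects explicitly.

\begin{theorem}\label{thm:main}
Suppose that outcomes are binding, or that they are nonbinding and the parameters are outside the fail--pass regime. An equilibrium exists for every $\Delta$ and every prior. As $\Delta\downarrow0$, the following limits hold uniformly over all equilibria.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textbf{(Principal)} Her payoff converges to $\Pi^*(\beta)$, uniformly in the prior $\beta\in[0,1]$.
\item \textbf{(Agent)} The bad type's payoff converges to $V^*(\beta)$, uniformly on every closed set of priors containing neither $\underline\beta$ nor $\overline\beta$.
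\item \textbf{(Errors and delay)} Fix a prior in $(\underline\beta,\overline\beta)$ and take $\tau=\infty$. The errors $Z_G,X_B$ and the manipulation $M$ vanish. The delays converge to their values in CD's solution: $Q_G\to(1-v^*)/r_G$ and $Q_B\to v^*/r_B$.
\item \textbf{(Direction)} Fix a prior in $(\hat\beta,\overline\beta)$ and $\varepsilon>0$. The discounted probability that the agent is fired before the belief has entered $(\hat\beta,\hat\beta+\varepsilon)$ vanishes. For a prior in $(\underline\beta,\hat\beta)$, the same holds with hiring and the interval $(\hat\beta-\varepsilon,\hat\beta)$.
\end{enumerate}
In the no-probation regime, for every $\Delta$ and in every equilibrium, the principal fires at once if $z<z^*$ and hires at once if $z>z^*$.
\end{theorem}

Continuation play is itself an equilibrium, so (a) and (b) apply at the start of every period, on or off the path. The two priors excluded in (b) are the points at which $V^*$ jumps.

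\subsection{Regions}\label{ss:reg}

CD's regimes are defined by three thresholds $c_N(k)$, $c_P(k)$, and $k_F$. In our notation,
\[
c>c_N(k)\iff L(z^*,v_S)<|B|,\quad\ c>c_P(k)\iff a_G<G,\quad\ k<k_F\iff a_B<|B|.
\]
The ratio $L(z^*,v_S)/|B|$ is a weighted average of $a_G/G$ and $a_B/|B|$. The regimes and the stationary odds $\zh$ are thus as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item \textbf{No probation:} $L(z^*,v_S)\ge|B|$.
\item \textbf{Fail-only:} $L(z^*,v_S)<|B|$ and $a_B\ge|B|$. Here $L(\zh,v_S)=|B|$.
\item \textbf{Pass-only:} $L(z^*,v_S)<|B|$ and $a_G\ge G$. Here $L(\zh,v_S)=\zh G$.
\item \textbf{Fail--pass:} $a_G<G$ and $a_B<|B|$. Here $\zh=a_B/a_G$.
\end{enumerate}

In regimes (iii) and (iv), a pass-only branch lies to the right of $\zh$. CD's equations for it become
\begin{equation}\label{eq:ode}
\lambda z\,v'=(1-v)(r_B-rv),\qquad \lambda z\,\Lambda'=(1-v)\bigl(\varphi(z)-r\Lambda\bigr),
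\end{equation}
with $v(\zh)=v_S$ and $\Lambda(\zh)=L(\zh,v_S)$. The solution is $\Lambda^*(z)=L(z,v^*(z))$, where
\begin{equation}\label{eq:pass}
\frac{v^*(z)}{1-v^*(z)}=\frac{r_B}{r_G}\left(1+\int_1^{z/\zh}t^{-r_G/\lambda}\,dt\right).
\end{equation}
The branch ends at the odds $\overline z$ where $\Lambda^*=|B|$. In regimes (ii) and (iv), the mirrored fail-only branch lies to the left of $\zh$. Again $\Lambda^*=L(z,v^*)$, with
\begin{equation}\label{eq:fail}
\frac{1-v^*(z)}{v^*(z)}=\frac{r_G}{r_B}\left(1+\int_1^{\zh/z}t^{-r_B/\lambda}\,dt\right).
\end{equation}
It ends at the odds $\underline z$ where $\Lambda^*=zG$. Set $\overline z=\zh$ in regime (ii), $\underline z=\zh$ in regime (iii), and $\underline z=\overline z=z^*$ in regime (i). Then $(v^*,\Lambda^*)$ equals $(0,zG)$ below $\underline z$ and $(1,|B|)$ above $\overline z$, and $\Lambda^*$ is continuous. Undoing the normalizations gives $\Pi^*$, $V^*$, $\underline\beta$, $\hat\beta$, and $\overline\beta$.

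\begin{remark}
In regime (iii), the principal is indifferent at $\zh$ between firing and stationary testing. A lottery between the two can give the bad type any value in $[0,v_S]$, and each value would start a different solution of \eqref{eq:ode}. CD obtain $v(\zh)=v_S$ by requiring pure stopping. Step~5 of our proof derives this boundary condition. The principal can aim her last test at a belief just above $\zh$, where she will strictly prefer to continue.
\end{remark}

\section{Extensions and their limits}\label{sec:ext}

Theorem~\ref{thm:main} excludes nonbinding outcomes in the fail--pass regime, and it requires binding tests to be monotone. Neither restriction can be dropped.

\subsection{Inconclusive tests}

\begin{proposition}\label{prop:inc}
Let outcomes be nonbinding, and let the menu contain all tests on three outcomes. At every parameter vector in the fail--pass regime, parts \textnormal{(a)} and \textnormal{(b)} of Theorem~\ref{thm:main} do not both hold.
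\end{proposition}

Just above $\hat\beta$, the principal gains from an inconclusive bad signal that moves the belief into the fail-only region. The bad type fears this signal less than a conclusive failure, so it can be generated more often. With an unrestricted menu, CD's values are therefore the unique limit \emph{exactly} in regimes (i)--(iii).

\subsection{Nonmonotone tests}

\begin{proposition}\label{prop:non}
Let outcomes be binding, but allow all tests on three outcomes. For $(G,B,H,F,r,c,k)=(1,-2,1,-1,4,2,\tfrac12)$, parts \textnormal{(a)} and \textnormal{(b)} of Theorem~\ref{thm:main} do not both hold.
\end{proposition}

A nonmonotone test can answer effort with a lottery between hiring and firing. If the lottery is worth no more than continued probation, the test reveals information without inviting imitation. An impatient principal is willing to fire some good types in exchange for that speed.

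\section{Conclusion}\label{sec:con}

CD's phase diagram does not depend on their equilibrium class. For every parameter vector, it describes the limit of all equilibria of the game with short periods. Shirking and Markov continuation values, which CD impose, emerge in the limit. Outside the fail--pass regime, the diagram also does not depend on conclusive tests or on binding outcomes.

Two questions remain. We do not characterize the equilibrium set when inconclusive tests are available in the fail--pass regime. We also establish convergence of expected discounted delays only, and not of the entire distribution of the decision date.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proofs of results in Section \ref{sec:inc}}

\begin{proof}[Proof of Lemma~\ref{lem:guar}]
The bad type earns at most $H$, and he secures $F$ by always shirking. Once a test is offered, his payoff lies in $[\delta F,\delta H]$. This proves the claims about $v$.

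Consider a conclusive test $(p,q)$, and let $v'$ be his value after the null outcome. Working rather than shirking changes his normalized end-of-period payoff by at most
\[
p(1-v')+qv'-\lambda\Delta .
\]
If $p=q=\ell<\lambda\Delta$, this is negative for every $v'$. The principal can repeat that test until a pass or fail occurs and then decide correctly. Her loss is $\varphi(z)\Delta/(r\Delta+\ell)$, which tends to $L(z,v_S)$ as $\ell\uparrow\lambda\Delta$. Together with the two stopping options, this proves (a).

In (b), the odds after the null outcome lie between $z$ and $z'$ whatever effort is expected. Hence the bad type shirks. A pass or fail then reveals the type, and after the null outcome the principal can return to her equilibrium strategy at odds $z'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:acc}]
Since $\delta^n-\delta^{n+1}=r\delta^{n+1}\Delta$,
\begin{equation}\label{eq:one}
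X_\theta+Z_\theta+rQ_\theta+\E_\theta[\delta^\tau]=1 .
\end{equation}
The bad type's payoff is $V=HX_B+FZ_B-cM+\E_B[\delta^\tau V_\tau]$. He can instead work until $\tau$, so $V\ge HX_G+FZ_G-cQ_G+\E_G[\delta^\tau V_\tau]$. With \eqref{eq:one}, these give \eqref{eq:vB} and \eqref{eq:vG}. Subtracting the principal's payoff from $\beta G$ and using \eqref{eq:one} gives \eqref{eq:loss}.

Bayes' rule implies $z\E_G[\delta^\tau f_\tau]=\E_B[\delta^\tau z_\tau f_\tau]$ for every bounded function $f$ of the history. Take \eqref{eq:loss}, subtract $zA$ times \eqref{eq:vG} and $A'$ times \eqref{eq:vB}, and add $N$ times \eqref{eq:one} for $\theta=B$. This yields \eqref{eq:master}. Finally, on any public event on which the current odds are at least $\zeta$, Bayes' rule gives $z\Pr_G\ge\zeta\Pr_B$. Summing over tested periods gives $zQ_G\ge\zeta Q_B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bind}]
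(a) Give both types the same public draws and the same actions of the principal along the history of null outcomes. Order outcomes by $\text{fail}<\text{null}<\text{pass}$. By monotonicity, the outcomes can be coupled so that the good type's is always at least the bad type's. If the good type is fired before $\tau$, the bad type is then fired no later. The mirrored inequality $X_B\le X_G$ follows in the same way.

(b) Let $p:=\mu^1(\text{pass})-\mu^0(\text{pass})$ and $q:=\mu^0(\text{fail})-\mu^1(\text{fail})$, both nonnegative. If $e=1$, then $z'=z$ and there is nothing to prove. Otherwise shirking is optimal, so $p(1-v')+qv'\le\lambda\Delta$. Let $\sigma_G=\sigma-(1-e)(p-q)$ be the good type's probability of the null outcome. Then
\[
\sigma(\zeta-z')=\zeta\sigma-z\sigma_G\le\zeta(\sigma-\sigma_G)\le\zeta p .
\]
Multiply by $1-v'$. The mirrored claim uses $qv'\le\lambda\Delta$ instead.
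\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:exist}
An equilibrium exists for every prior and every compact menu, under either protocol, whether or not tests are monotone.
\end{lemma}

\begin{proof}
Let $W_0:=[0,1]\times[F,H]\times[B-k/r,G]$, with coordinates $(\beta,V,\Pi)$. Let $W\subseteq W_0$ be compact, with a nonempty convex section at each $\beta$; such a set is connected. A \emph{$W$-response} to a test at $\beta$ consists of an effort $e$ and a point $(\beta_j,V_j,\Pi_j)\in W$ for each outcome $j$ that does not end the game. We require that $e$ be optimal given these values and that
\[
\beta_j\bigl[\beta\mu^1_j+(1-\beta)(e\mu^1_j+(1-e)\mu^0_j)\bigr]=\beta\mu^1_j .
\]
A stopping action has one, trivial, response. Each response determines a current payoff pair, which lies in the section of $W_0$.

For given $e$, the gains from working that are consistent with the last display form a nonempty compact interval. This interval has a closed graph in $e$. Kakutani's theorem therefore gives a response. The set of all beliefs, actions, and responses is compact.

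Let $\pi_W(\beta)$ be the supremum over actions of the principal's lowest payoff among responses. It is lower semicontinuous. Let the section of $\Phi(W)$ at $\beta$ be the convex hull of the payoff pairs of all responses, to any action, that give her at least $\pi_W(\beta)$. By compactness this section is nonempty, and by lower semicontinuity $\Phi(W)$ is compact. The map $\Phi$ preserves inclusion. Hence $W_n:=\Phi^n(W_0)$ decreases to a compact set $W_\infty$ with nonempty convex sections.

For each action, the lowest payoff among $W_n$-responses increases to the lowest payoff among $W_\infty$-responses. Thus $\pi_{W_n}\uparrow\pi_{W_\infty}$. Each point of $W_\infty$ is, for each $n$, a mixture of three of the payoff pairs that generate $\Phi(W_n)$. Passing to a convergent subsequence shows that $W_\infty\subseteq\Phi(W_\infty)$.

Now use points of $W_\infty$ as states. At each state, the public draw selects among the three actions and responses that generate it. Any other action meets the response that is worst for the principal. These choices can be made measurably, since a Borel set with nonempty compact sections has a Borel selection \citep[Theorem~18.18]{Kechris}. No one-period deviation is profitable. As payoffs are bounded and discounted, the promised payoffs are delivered and the strategies form an equilibrium.
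\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Existence is Lemma~\ref{lem:exist}. By Section~\ref{ss:sym}, it suffices to treat regime (i) with $a_G\ge G$, regime (iii), and odds $z\ge\zh$ in regime (iv). Put $\alpha:=\max\{a_G-G,0\}$. ``Point'' means equilibrium point. The constants $C$ and the terms $o(1)$ do not depend on the equilibrium, and $C$ does not depend on $\Delta$. From Step~2 on, $\Delta$ is small.

\step{Step 1: Stopping regions.}
Suppose $a_G\ge G$, and let $\nu(\zeta):=\min\{|B|,\ a_B+\zeta\alpha r_G/r_B\}$. Assume that the principal fires at once at all points with odds below $\zeta$; this is vacuous for $\zeta=0$. Then $zQ_G\ge\zeta Q_B$ for $\tau=\infty$. Taking $(A,A',N)=(G,\nu(\zeta),0)$ in \eqref{eq:master} gives, at every point,
\begin{equation}\label{eq:fire}
\Lambda\ge zG(1-v)+\nu(\zeta)v+\alpha r_G(zQ_G-\zeta Q_B).
\end{equation}
Since $\Lambda\le zG$, it follows that $v=0$ whenever $zG<\nu(\zeta)$. The largest $\zeta$ with the assumed property therefore satisfies $\nu(\zeta)\le\zeta G$. Equivalently, $\zeta\ge z^*$ or $L(\zeta,v_S)\le\zeta G$.

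In regime (i), $L(\zeta,v_S)>\zeta G$ for all $\zeta<z^*$. So she fires below $z^*$, and $\nu(z^*)=|B|$. Then \eqref{eq:fire} and $\Lambda\le|B|$ give $v=1$ above $z^*$ and $\Lambda=|B|$ at $z^*$. This settles regime (i).

In regime (iii), $\zh<z^*$. She fires at all odds below $\zh$, and \eqref{eq:fire} holds with $\zeta=\zh$ and $\nu(\zh)=\zh G$. In particular, $\Lambda=\zh G$ at odds $\zh$.

In regime (iv), take $(A,A',N)=(a_G,a_B,0)$ and $\tau=\infty$. Together with Lemma~\ref{lem:guar}(a), this gives
\begin{equation}\label{eq:iv}
m(z)(v-v_S)\ge\Lambda-L(z,v)\ge z(G-a_G)Z_G+(|B|-a_B)X_B\ge0 .
\end{equation}
Hence $v\le v_S$ below $\zh$ and $v\ge v_S$ above $\zh$.

\step{Step 2: The pass-only branch.}
Through Step~7, $v^*$ and $\Lambda^*$ denote the branch \eqref{eq:pass}, including its endpoints. Let $T:=1/(1-v^*)$. By \eqref{eq:pass}, $T$ is increasing and strictly concave, $T'\to0$ at infinity, and
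\begin{equation}\label{eq:T}
\lambda zT'=r+(r_B-r)T .
\end{equation}
Let $T_\zeta$ be its tangent line at $\zeta\ge\zh$. Then $T_\zeta(0)\ge1$, with equality only at $\zeta=\zh$. Define
\[
Y:=(|B|-\Lambda^*)T=(|B|-a_B)T-m,\qquad S:=m-\frac{\alpha z}{v^*},\qquad K:=\frac{\varphi-r\Lambda^*}{\lambda z}.
\]
The function $Y$ is concave, is positive at $\zh$, and tends to $-\infty$. Thus $\overline z$ is its only zero and $Y'(\overline z)<0$.

For $z>\zh$ we have $m>0$ and $\Lambda^*<L(z,v_S)<zG$. Hence $\overline z>z^*$. Also $S>0$ for $z>\zh$, because $S=(zG-\Lambda^*)/v^*$ in regime (iii) and $S=m$ in regime (iv). In both regimes $m(\zh)=\alpha\zh/v_S$, and \eqref{eq:ode} gives $\zh\,v^{*\prime}(\zh)=v_S(1-v_S)$. Substitution yields
\begin{equation}\label{eq:crit}
S(\zh)=0,\qquad S'(\zh)=K(\zh)=a_G-\alpha>0 .
\end{equation}
The equality of $S'(\zh)$ and $K(\zh)$ is the unit gain mentioned in the introduction.

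Finally, define
\[
\kappa_-(z):=\frac{\alpha z}{T(z)-1},\qquad \kappa_+(z):=\min\left\{\frac{a_G}{T'(z)},\ |B|-a_B\right\}.
\]
Both functions are Lipschitz on $[\zh,\overline z]$. Both are nondecreasing, the first because $T_z(0)\ge1$. Since $T/T'>z$ and $Y>0$ on $[\zh,\overline z)$,
\begin{equation}\label{eq:kap}
\kappa_-T=m-S\le m<\kappa_+T\qquad\text{on }[\zh,\overline z).
\end{equation}

\step{Step 3: A family of linear bounds.}
For $\zeta\in[\zh,\overline z)$ and $\kappa\in[\kappa_-(\zeta),\kappa_+(\zeta)]$, let
\[
I_{\zeta,\kappa}(z,v,\Lambda):=\Lambda-L(z,v)+\kappa\bigl[(1-v)T_\zeta(z)-1\bigr].
\]
This is the function of Lemma~\ref{lem:acc} with
\[
A=a_G-\kappa T'(\zeta)\ge0,\qquad A'=a_B+\kappa T_\zeta(0),\qquad N=\kappa(T_\zeta(0)-1)\ge0 .
\]
Start from a point with odds $z\ge\zeta$, and let $\tau$ be the first period that begins with odds below $\zeta$. We call the point reached at $\tau$ the \emph{exit}. By \eqref{eq:T}, the last line of \eqref{eq:master} equals $\kappa r_GT'(\zeta)(zQ_G-\zeta Q_B)\ge0$. Therefore
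\begin{equation}\label{eq:bar}
\begin{split}
I_{\zeta,\kappa}(z,v,\Lambda)\ge{}&\E_B\bigl[\delta^\tau I_{\zeta,\kappa}(z_\tau,v_\tau,\Lambda_\tau)\bigr]+(|B|-a_B-\kappa)X_B\\
&+z\bigl[G-a_G+\kappa T'(\zeta)\bigr]Z_G+NZ_B .
\end{split}
\end{equation}

We have $Z_G\le Z_B$ under both protocols. For binding outcomes this is Lemma~\ref{lem:bind}(a). For nonbinding outcomes we are in regime (iii). There Lemma~\ref{lem:guar}(a) shows that firing occurs only at odds of at most $\zh$, so $zZ_G\le\zh Z_B$. The second line of \eqref{eq:bar} is thus at least
\begin{equation}\label{eq:Z}
\min\bigl\{N,\ \kappa(T_\zeta(z)-1)-\alpha z\bigr\}\,Z_B .
\end{equation}
This is nonnegative at $z=\zeta$, because $\kappa\ge\kappa_-(\zeta)$.

Next consider an exit at odds $z'<\zh$. In regime (iii) the principal fires there, so $I_{\zeta,\kappa}=\kappa(T_\zeta(z')-1)-\alpha z'$. This is affine in $z'$ and nonnegative at $0$ and at $\zeta$, hence nonnegative. In regime (iv), \eqref{eq:iv} gives $\Lambda'\ge L(z',v')$ and $v'\le v^*(\zeta)$ at the exit. Hence $I_{\zeta,\kappa}\ge-a_G(1-v')(\zeta-z')$. Lemma~\ref{lem:bind}(b) then gives
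\begin{equation}\label{eq:over}
\sigma I_{\zeta,\kappa}(z',v',\Lambda')\ge-a_G\zeta\lambda\Delta,
\end{equation}
where $\sigma$ is the probability of the null outcome that causes the exit.

\step{Step 4: Propagating the bounds.}
Fix $z_1\in(\zh,\overline z)$; constants may depend on $z_1$. For $z\in[\zh,z_1]$, let $u_+(z)$ and $D(z)$ be the suprema of $(v-v^*)^+$ and $(\Lambda-\Lambda^*)^+$ over points with odds in $[\zh,z]$. Let $u_-(z)$ be the supremum of $(v^*-v)^+$ over points with odds in $(\zh,z]$, with $u_-(\zh)=0$. All three functions are bounded and nondecreasing.

Let $\kappa$ be either $\kappa_-$ or $\kappa_+$, and put $U(z):=T(z_1)\int_{\zh}^zu_+\,d\kappa$. At a point with odds $z'$, where $\zh\le z'\le\zeta\le z_1$, concavity of $T$ gives
\begin{equation}\label{eq:shift}
I_{\zeta,\kappa(\zeta)}-I_{z',\kappa(z')}\ge\bigl[\kappa(\zeta)-\kappa(z')\bigr]T(z')\bigl[v^*(z')-v\bigr]\ge U(z')-U(\zeta).
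\end{equation}
Let $j$ be the smallest number, no less than $a_Gz_1\lambda\Delta$, such that $I_{z,\kappa(z)}\ge-j-U(z)$ at every point with odds $z\in[\zh,z_1]$. We claim that, for $\zeta\in[\zh,z_1]$ and any starting odds of at least $\zeta$,
\begin{equation}\label{eq:exit}
\E_B\bigl[\delta^\tau I_{\zeta,\kappa(\zeta)}(z_\tau,v_\tau,\Lambda_\tau)\bigr]\ge-\delta\bigl[j+U(\zeta)\bigr].
\end{equation}
Indeed, $\tau\ge1$. Exits in $[\zh,\zeta)$ have $I_{\zeta,\kappa(\zeta)}\ge-j-U(\zeta)$ by \eqref{eq:shift}. In regime (iii), lower exits contribute a nonnegative amount. In regime (iv), each path has at most one period whose null outcome would cause an exit. Condition on that period and apply \eqref{eq:over} if the exit is below $\zh$. This proves \eqref{eq:exit}.

Now take $\zeta=z$ in \eqref{eq:bar}--\eqref{eq:Z}. We obtain $I_{z,\kappa(z)}\ge-\delta j-U(z)$. Since $\delta<1$, minimality forces $j=a_Gz_1\lambda\Delta$. Writing out $I_{z,\kappa(z)}$, every point with odds $z\in[\zh,z_1]$ satisfies
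\begin{equation}\label{eq:two}
\Lambda-\Lambda^*(z)+\bigl[m(z)-\kappa_\pm(z)T(z)\bigr]\bigl[v-v^*(z)\bigr]\ge-C\Delta-C\int_{\zh}^zu_+ .
\end{equation}
With $\kappa_+$, the first bracket is negative and bounded away from zero by \eqref{eq:kap}. So $u_+(z)\le C\bigl(D(z)+\Delta+\int_{\zh}^zu_+\bigr)$, and Gronwall's inequality gives
\begin{equation}\label{eq:up}
u_+(z)\le C\bigl[D(z)+\Delta\bigr].
\end{equation}
With $\kappa_-$, the first bracket is $S(z)$. Using \eqref{eq:up},
\begin{equation}\label{eq:down}
S(z)\bigl[v^*(z)-v\bigr]\le\bigl[1+C(z-\zh)\bigr]D(z)+C\Delta .
\end{equation}

\step{Step 5: The boundary condition.}
We show that
\begin{equation}\label{eq:start}
u_-(z)\le C(z-\zh).
\end{equation}
In regime (iv) this follows from $v\ge v_S$. Consider regime (iii). At odds $z\in(\zh,z^*)$ we have $L(z,v_S)<zG<|B|$, so the principal tests with probability one. Counting only the first period gives $zQ_G-\zh Q_B\ge\delta\Delta(z-\zh)$. By \eqref{eq:fire}, every point with odds $z$ then satisfies
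\[
v\ge\xi(z):=\frac{zG-\oL(z)}{G(z-\zh)}+g>0,\qquad\text{where }g:=\frac{\delta\Delta\alpha r_G}{G}.
\]

Put $h:=\zh\lambda\Delta$. Take $\zh<z'<z<z^*$ with $z-z'\le h$, and take $y\in[0,v_S]$ with $y\le\xi$ on $[z',z]$. Consider the conclusive tests
\[
p=\ell+yt,\qquad q=\ell-(1-y)t,\qquad 0\le t\le\ell/(1-y).
\]
Since $z-z'<z\lambda\Delta$, for $\ell<\lambda\Delta$ close to $\lambda\Delta$ some $t$ gives $z(1-p)/(1-q)=z'$. Moreover, $p(1-v)+qv\le\ell$ whenever $v\ge y$. Apply Lemma~\ref{lem:guar}(b) and let $\ell\uparrow\lambda\Delta$. Using $\rho zG-\varphi(z)=(z-\zh)(Gr_B-\alpha r_G)$, the result is
\[
\xi(z)\ge\delta\left[r_B\Delta+\frac{yzt}{z-\zh}+w\bigl(\xi(z')-g\bigr)\right],\qquad w:=\frac{(1-q)(z'-\zh)}{z-\zh}.
\]
Now $w=1-\lambda\Delta-t[zy+\zh(1-y)]/(z-\zh)$, so $zt/(z-\zh)\ge1-\lambda\Delta-w$. Therefore
\begin{equation}\label{eq:xi}
\xi(z)\ge y+\delta\rho\Delta(v_S-y)+\delta w\bigl[\xi(z')-g-y\bigr].
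\end{equation}

For $n\ge1$ with $\zh+nh<z^*$, let $y_n$ be the minimum of $v_S$ and the infimum of $\xi$ on $(\zh,\zh+nh]$. For $z\le\zh+h$, take $y=y_1$ and let $z'\downarrow\zh$, so that $w\to0$. Then $\xi(z)\ge y_1+\delta\rho\Delta(v_S-y_1)$ on the whole first interval, which forces $y_1=v_S$.

For $z\in(\zh+nh,\zh+(n+1)h]$, take $y=y_{n+1}$ and $z'=\zh+nh$. Then $w\ge(1-\lambda\Delta)/2$. If $y_{n+1}<y_n-g$, then \eqref{eq:xi} keeps $\xi$ bounded away from $y_{n+1}$ on this interval, contrary to the definition of $y_{n+1}$. Thus $y_n\ge v_S-(n-1)g$. It follows that $v\ge v_S-(g/h)(z-\zh)$ for $z\in(\zh,z^*-h)$. The ratio $g/h$ is bounded, $v^*$ is Lipschitz, and $u_-\le1$. This proves \eqref{eq:start}.

\step{Step 6: The principal's guarantee.}
Let $h':=z_1\lambda\Delta T(z_1)$. On $[\zh,\zh+h']$ we have $\oL\le L(z,v_S)\le\Lambda^*+C\Delta$. For $z\in(\zh+h',z_1]$, put
\[
y:=\max\{0,\ v^*(z-h')-u_-(z)\}.
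\]
Every point with odds in $[z-h',z]$ has $v\ge y$. Choose $p$ below $\lambda\Delta/(1-y)$ and within $\Delta^2$ of it. Then $z':=z(1-p)>z-h'$, and Lemma~\ref{lem:guar}(b) applies to the test $(p,0)$. Since $\Lambda^{*\prime}=(1-v^*)K$ by \eqref{eq:ode},
\begin{align*}
(1+r\Delta)(\oL-\Lambda^*)(z)&\le(\oL-\Lambda^*)(z')+zK(z)\bigl[\lambda\Delta-p(1-v^*(z))\bigr]+C\Delta^2\\
&\le(\oL-\Lambda^*)(z')+(z-z')|K(z)|\,u_-(z)+C\Delta^2 .
\end{align*}
Iterate until the odds reach $[\zh,\zh+h']$, which takes at most $C/\Delta$ steps. As $u_-$ is monotone and bounded by one, its upper Riemann sum exceeds its integral by at most $h'$. Hence
\begin{equation}\label{eq:D}
D(z)\le\bigl[K(\zh)+C(z-\zh)\bigr]\int_{\zh}^zu_-+C\Delta .
\end{equation}

\step{Step 7: Convergence on the branch.}
Write $d:=z-\zh$. By \eqref{eq:crit} and $S>0$, we have $K(\zh)/S(z)\le1/d+C$. Combining \eqref{eq:down} and \eqref{eq:D}, every point with odds $z\in(\zh,z_1]$ satisfies
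\[
v^*(z)-v\le(1+Cd)\,\frac1d\int_{\zh}^{\zh+d}u_-+\frac{C\Delta}{d}.
\]
Use this for $d\ge\sqrt\Delta$ and \eqref{eq:start} for smaller $d$. The average of $u_-$ is nondecreasing in $d$, so
\[
u_-(\zh+d)\le(1+Cd)\,\frac1d\int_{\zh}^{\zh+d}u_-+C\sqrt\Delta .
\]
Let $u(d):=\limsup_{\Delta\downarrow0}u_-(\zh+d)$ and $\bar u(d):=d^{-1}\int_0^du$. Fatou's lemma gives $u\le(1+Cd)\bar u$. Thus $\bar u'=(u-\bar u)/d\le C\bar u$ almost everywhere. By \eqref{eq:start}, $\bar u(0+)=0$. Therefore $\bar u=0$ and $u=0$.

Now \eqref{eq:D} and \eqref{eq:up} give $D(z_1)\to0$ and $u_+(z_1)\to0$. Then \eqref{eq:two} with $\kappa_-$ gives $\Lambda\ge\Lambda^*-o(1)$. So $\Lambda\to\Lambda^*$ uniformly on $[\zh,z_1]$, and $v\to v^*$ uniformly on $(\zh,z_1]$. At $\zh$ we have $v\le v_S+o(1)$. In regime (iv), the mirrored argument supplies the reverse inequality.

\step{Step 8: The hiring region.}
Choose $\zeta\in(z^*,\overline z)$ so close to $\overline z$ that $A:=-Y'(\zeta)>0$. Then $\kappa_+(\zeta)=|B|-a_B=:\kappa$, the coefficient $A$ is the one in Step~3, and
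\[
I_{\zeta,\kappa}=\Lambda-|B|+(1-v)\bigl[Y(\zeta)-A(z-\zeta)\bigr].
\]
By \eqref{eq:exit} and Step~7 with $z_1=\zeta$, the exit term in \eqref{eq:bar} is at least $-o(1)$, uniformly over starting odds $z\ge\zeta$. The other terms are nonnegative if $A\le G$. They are also nonnegative under nonbinding outcomes, where $Z_G=0$ before $\tau$. In these cases $I_{\zeta,\kappa}\ge-o(1)$.

Suppose instead that outcomes are binding and $A>G$. Consider
\[
\tilde I:=I_{\zeta,\kappa}+(A-G)(1-v)(z-\zeta).
\]
This is the function of Lemma~\ref{lem:acc} with coefficients $G$, $Y(\zeta)+G\zeta$, and $Y(\zeta)+G\zeta-|B|$. The last is positive because $\zeta>z^*$. In \eqref{eq:master}, the coefficients of $Z_G$ and $X_B$ vanish. Since $zQ_G\ge\zeta Q_B$, the last line is at least $\lambda\zeta(A-G)Q_B\ge0$. By Lemma~\ref{lem:bind}(b), the added term lowers the exit term by at most $(A-G)\zeta\lambda\Delta$. Hence $\tilde I\ge-o(1)$.

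In every case, all points with odds $z\ge\zeta$ satisfy
\[
\bigl(|B|-\Lambda\bigr)+(1-v)\min\{A,G\}(z-\zeta)\le Y(\zeta)+o(1).
\]
Both terms on the left are nonnegative. As $\zeta\uparrow\overline z$, we have $Y(\zeta)\to0$ and $A\to-Y'(\overline z)>0$. Together with Steps 1 and 7, this proves (a) and (b).

\step{Step 9: Errors, delay, and direction.}
Fix prior odds $z_0\in(\zh,\overline z)$ and a small $\varepsilon>0$. Divide $[\zh+\varepsilon,z_0]$ into cells of length $\eta$. From a point in the cell with lower end $\zeta$, apply \eqref{eq:bar} with $\kappa=m(\zeta)/T(\zeta)$. By \eqref{eq:kap}, this lies strictly between $\kappa_-(\zeta)$ and $\kappa_+(\zeta)$. By Step~7, the left side is at most $C\eta^2+o(1)$. For small $\eta$, \eqref{eq:Z} shows that the terms other than the exit term sum to at least $b_\varepsilon(X_B+Z_B)$, where $b_\varepsilon>0$ depends on neither $\eta$ nor $\Delta$.

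At exits in $(\zh,\zeta)$, Step~7 and concavity give $I_{\zeta,\kappa}\ge-o(1)$. Let $R$ be the bad type's discounted probability of an exit at odds of at most $\zh$. In regime (iv), Lemma~\ref{lem:bind}(b) gives $R\le C\Delta/\varepsilon$. In regime (iii), $I_{\zeta,\kappa}$ is positive and bounded away from zero at these exits. For firing points, this holds because $\kappa(T_\zeta(z')-1)-\alpha z'$ is positive at $z'=0$ and $z'=\zeta$. At odds $\zh$, we have $\Lambda=\zh G$ and $v\le v_S+o(1)$, and $I_{\zeta,\kappa}$ is affine in $v$ and positive at $v=0$ and $v=v_S$. In both regimes, therefore,
\[
X_B+Z_B+R\le C_\varepsilon\eta^2+o(1).
\]

Restart this argument at each exit with odds of at least $\zh+\varepsilon$. Each restart is in a lower cell, so there are at most $C/\eta$ of them. Sum the bounds, let $\Delta\downarrow0$, and then let $\eta\downarrow0$. The bad type's discounted probability of a decision before the odds enter $(\zh,\zh+\varepsilon)$ vanishes. So does the good type's discounted probability of being fired before then. This follows from $Z_G\le Z_B$ and Bayes' rule, since all restarts and exits occur at odds of at most $z_0$. This proves (d).

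It remains to prove (c). In regime (iv), $Z_G$ and $X_B$ vanish by \eqref{eq:iv} and (a)--(b), also when $z_0=\zh$. In regime (iii), we must still bound the errors made after the odds enter $(\zh,\zh+\varepsilon)$. No test is offered below $\zh$, so \eqref{eq:bar} holds with $\zeta=\zh$ and $\tau=\infty$. Fix $\kappa\in(\kappa_-(\zh),\kappa_+(\zh))$. Since $\kappa_-(\zh)T'(\zh)=\alpha$, the coefficients of $Z_G$ and $X_B$ are positive. The left side is at most $C\varepsilon^2+o(1)$. Letting $\varepsilon\downarrow0$ shows that $Z_G$ and $X_B$ vanish over the whole game.

Finally, for $\tau=\infty$, \eqref{eq:loss} can be written as
\begin{align*}
\Lambda-L(z,v)={}&z(G-a_G)Z_G+(|B|-a_B)X_B\\
&+za_G\bigl[Z_G+r_GQ_G-(1-v)\bigr]+a_B\bigl[X_B+r_BQ_B-v\bigr].
\end{align*}
The left side tends to zero. Both brackets are nonnegative by Lemma~\ref{lem:acc}, so both vanish. The second bracket equals $\lambda M$. This proves (c), and the same display applies on the fail-only branch.
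\end{proof}

\subsection{Proofs of results in Section \ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:inc}]
Suppose (a) and (b) hold. Fix $z'\in(\underline z,\zh)$ and $z\in(\zh,\overline z)$, and put $x:=z'/z$ and $y:=v^*(z')$. Take
\[
0<\gamma<\bar\gamma:=\frac{\lambda}{(1-x)(1-y)}.
\]
At odds $z$, consider the test whose three outcomes have probabilities
\[
\mu^1=\bigl((1-x)\gamma\Delta,\ x\gamma\Delta,\ 1-\gamma\Delta\bigr),\qquad \mu^0=\bigl(0,\ \gamma\Delta,\ 1-\gamma\Delta\bigr).
\]
The third outcome leaves the odds unchanged. Whatever effort is expected, the second leads to odds in $[z',z]$, where $v\ge y-o(1)$ by (b). The gain from working is thus at most $(1-x)\gamma\Delta(1-y+o(1))-\lambda\Delta$, which is negative for small $\Delta$. So the bad type shirks.

Let the principal repeat the test after the third outcome, hire after the first, and return to her equilibrium strategy after the second. Let $\Delta\downarrow0$ and then $\gamma\uparrow\bar\gamma$. By (a),
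\[
L(z,v^*(z))\le\frac{\varphi(z)+\bar\gamma L(z',y)}{r+\bar\gamma}=L(z,\tilde v),\qquad \tilde v:=\frac{r_B+\bar\gamma y}{r+\bar\gamma}.
\]
The equality uses $(r+\bar\gamma)(1-\tilde v)=r_G+\bar\gamma x(1-y)$. Since $m(z)>0$, it follows that $\tilde v\le v^*(z)$.

Let $z\downarrow\zh$. In the limit $\tilde v\le v_S$, that is, $\lambda v_S\le\bar\gamma(v_S-y)$ with $x=z'/\zh$. This rearranges to
\[
\frac{1-y}{y}\ge\frac{r_G}{r_B}\cdot\frac{\zh}{z'} .
\]
But the integrand in \eqref{eq:fail} is less than one for $t>1$, which gives the strict reverse inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:non}]
Here $\lambda=1$, $r_G=3$, $r_B=2$, $a_G=\frac32$, $a_B=\frac14$, and $v_S=\frac25$. The regime is pass-only, with $\zh=1$. Equation \eqref{eq:pass} gives $1-v^*(z)=3z^2/(6z^2-1)$. Hence, for $z\in(1,\overline z)$,
\begin{equation}\label{eq:ex}
\Lambda^*(z)-1-\tfrac35(z-1)=\frac{3(z-1)^2(6z+1)}{20(6z^2-1)}>0 .
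\end{equation}

Suppose (a) and (b) hold, and take $1<z'<z<\overline z$. At odds $z$, consider the following test. Shirking surely yields null. Working yields null with probability $z'/z$; otherwise it yields a pass or a fail with conditional probabilities $\frac25$ and $\frac35$. The odds after the null outcome lie in $[z',z]$, where $v>\frac25$ for small $\Delta$ by (b). So the bad type shirks.

If the principal fires after the null outcome, her loss tends to $z'+\frac35(z-z')$ as $\Delta\downarrow0$. By (a), this is at least $\Lambda^*(z)$. Letting $z'\downarrow1$ contradicts \eqref{eq:ex}.
\end{proof}

\end{document}
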